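\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\epsm}{\varepsilon^{-1}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Simple Dynamic Approximate Distance Oracles\\ for Vertex-Labeled Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}
A dynamic vertex-labeled distance oracle estimates, within a factor of $1+\eps$, the distance from a query vertex to the nearest vertex with a query label, while the labels change. Laish and Mozes gave three such oracles for planar graphs, one directed and two undirected. We obtain all three results, with better bounds, by placing the connections of the classical static oracles in ordered sets of small integers. A label change only moves the entries of one vertex from the sets of its old label to those of its new label. For directed graphs this saves a factor of $\log^2 n$ in space, and nearly as much in update time. For undirected graphs, a single oracle supports both operations in $O(\epsm\log n\log\log n)$ time.

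\section{Introduction}

The driver of an electric car is looking for the nearest free charger with a suitable plug. The streets, some of them one-way, stay the same all day, but chargers are taken and released every minute. If we view the map as a planar graph, and the state of a location as the label of a vertex, then the driver needs a \emph{dynamic vertex-labeled distance oracle}. This data structure supports two operations on a fixed graph. An update changes the label of a vertex. A query $(u,\lambda)$ asks for the distance from the vertex $u$ to the nearest vertex labeled $\lambda$. The oracle has \emph{stretch} $1+\eps$ if each answer lies between the true distance and $1+\eps$ times the true distance.

\subsection{Related Work}

Let $n$ be the number of vertices, and $N$ the ratio between the largest and smallest lengths. Thorup~\cite{Thorup} constructed vertex-to-vertex oracles of stretch $1+\eps$ and nearly linear size for directed and undirected planar graphs, and Klein~\cite{Klein02,Klein05} did so independently for undirected ones. In these oracles a vertex stores $O(\epsm)$ \emph{connections} to each of a few separator paths. Static vertex-labeled versions are due to Li, Ma and Ning~\cite{LMN} in the undirected case, and to Mozes and Skop~\cite{MS} in the directed case.

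The work closest to ours is that of Laish and Mozes~\cite{LM}, who first achieved polylogarithmic query and update times. Each of their three oracles has its own mechanism. The first is undirected, and keeps predecessor structures at evenly spaced points of each path, at every distance scale. The second is directed. It keeps a connection set for each label, each node of a decomposition tree, and each ancestor of that node. After an update it merges and thins these sets bottom-up, with a different accuracy at each level. The third is undirected and avoids scaling by using Wilkinson's dynamic range reporting structure~\cite{Wilkinson}.

Filtser~\cite{Filtser} later derived a simple dynamic nearest neighbor structure from locality-sensitive orderings. It applies to undirected graphs, and its query time is larger than those of the third oracle of~\cite{LM} and of ours. Recently, van der Laan, Staals and Theunissen~\cite{LST} treated the analogous problem in polygonal domains by maintaining a lower envelope on each separator path.

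\subsection{Our results and techniques}

We prove Theorems~1--3 of~\cite{LM} with two oracles, one directed and one undirected. Every bound is matched or improved, including its dependence on $\eps$; see Table~\ref{tbl}. As in~\cite{LM}, query times are worst case, while update and construction times are expected amortized.

The directed oracle (Section~\ref{sec:dir}) rests on one observation. A route that enters a directed path at position $x$ after traveling a distance $y$, and leaves it at position $x'$ with a distance $y'$ still to go, has length $(y-x)+(x'+y')$. It is legal if $x\le x'$. The term $x'+y'$ can be rounded to one of $O(\epsm)$ values, and \emph{among exits with the same rounded value, only the last one on the path matters}. A label is thus summarized by $O(\epsm)$ maxima, each kept in a priority queue. Nothing is merged, so errors do not accumulate and deletions are as easy as insertions.

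The undirected oracle (Section~\ref{sec:undir}) applies the same rounding to the connections of a single vertex, at a few resolutions. At all coarser resolutions the vertex is represented by one integer. This replaces both undirected oracles of~\cite{LM}, and needs no prefix minimum or range reporting structure.

Several ingredients are borrowed. The quantities $y-x$ and $x'+y'$ appear in~\cite{Thorup,LMN}. Thorup's reachability oracle records the last vertex of a path that reaches a given vertex, and the search over scales is also his~\cite{Thorup}. The use of hashed predecessor structures ordered by rounded distance comes from the first oracle of~\cite{LM}. Choosing a grid by means of a rough estimate is familiar from static oracles~\cite{Sommer}, and the way we find this estimate is in the spirit of quadtree orderings for nearest neighbor search~\cite{Chan}. We use none of the results proved in~\cite{LM}.

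\begin{table}[ht]
\centering\small
\caption{Dynamic oracles for directed (D) and undirected (U) planar graphs. Here $\gamma>0$ is any constant.}\label{tbl}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|l|}
\hline
 & D/U & Query time & Update time\\ \hline
\cite[Thm.~2]{LM} & D & $O(\epsm\log n\log\log nN)$ & $O(\epsm\log^3 n\log nN)$\\
Theorem~\ref{thm:dir} & D & $O(\log n\,(\epsm+\log\log nN))$ & $O(\epsm\log n\log\log n\log nN)$\\ \hline
\cite[Thm.~1]{LM} & U & $O(\epsm\log n\log\log nN)$ & $O(\epsm\log n\log\log n\log nN)$\\
\cite[Thm.~3]{LM} & U & $O(\epsm\log n\,\frac{\log(n/\eps)}{\log\log(n/\eps)})$ & $O(\epsm\log n\log^{1/2+\gamma}(n/\eps))$\\
\cite{Filtser} & U & $O(\epsm\log^2 n)$ & $O(\epsm\log^2 n\log\log n)$\\
Theorem~\ref{thm:undir} & U & $O(\epsm\log n\log\log n)$ & $O(\epsm\log n\log\log n)$\\ \hline\hline
 & D/U & Space & Construction time\\ \hline
\cite[Thm.~2]{LM} & D & $O(\epsm n\log^3 n\log nN)$ & $O(\eps^{-2} n\log^5 n\log nN)$\\
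Theorem~\ref{thm:dir} & D & $O(\epsm n\log n\log nN)$ & $O(\epsm n\log^3 n\log nN)$\\ \hline
\cite[Thm.~1]{LM} & U & $O(\epsm n\log n\log nN)$ & $O(\epsm n\log n\log\log n\log nN)$\\
\cite[Thm.~3]{LM} & U & $O(\epsm n\log n)$ & $O(n\log^2n+\epsm n\log n\log^{1/2+\gamma}(n/\eps))$\\
Theorem~\ref{thm:undir} & U & $O(\epsm n\log n)$ & $O(n\log^2n+\epsm n\log n\log\log n)$\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}

Let $G$ be a planar graph in which every vertex has one label. We write $\delta(u,v)$ for the distance from $u$ to $v$, and $\delta(u,\lambda)$ for the minimum of $\delta(u,v)$ over the vertices $v$ labeled $\lambda$. An empty minimum is $\infty$. For distances from a label to a vertex, reverse all arcs.

We work on a word RAM in which a length occupies $O(1)$ words, so arithmetic and rounding take constant time. We scale the lengths to lie in $[1,2N]$.\footnote{Zero lengths can be allowed. Replace them by about $\eps/(3n)$ times the smallest positive length, and answer $0$ whenever the estimate is below that smallest positive length. This changes $\log nN$ by a constant factor.} A query $(u,\lambda)$ in which $u$ itself has label $\lambda$ is answered by $0$, so from now on $\delta(u,\lambda)\ge1$. It suffices to achieve stretch $1+O(\eps)$, where $\eps\le 1/2$ is a power of two. We also assume $\eps\ge1/n$, since otherwise a query can afford to run Dijkstra's algorithm.

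Our only dynamic tool is the \emph{ordered set} of integer keys bounded by $n^{O(1)}$. A y-fast trie~\cite{Willard} stores such a set in linear space. It finds predecessors and successors in $O(\log\log n)$ worst-case time, and inserts and deletes in $O(\log\log n)$ expected amortized time. We cache the minimum and maximum, so reading them takes constant time. Items with equal keys are distinguished by appending serial numbers. Only nonempty sets are stored, and they are found by name in a hash table with constant worst-case lookup time and constant expected amortized update time~\cite{PR}.

\subsection{Existing techniques for vertex-to-vertex distances}

\begin{definition}
Identify each vertex of a path $Q$ with its \emph{position}, the length of the prefix of $Q$ ending at it. A \emph{connection from $v$ to $Q$} is a pair $(x,y)$, where $x$ is a vertex of $Q$ and $y\ge\delta(v,x)$. A \emph{connection from $Q$ to $v$} is defined in the same way, with $y\ge\delta(x,v)$.
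\end{definition}

Lists of connections are kept sorted by position. We start from the same two static facts as~\cite{LM}; neither involves labels. The first is due to Thorup. Since our formulation differs from his, Appendix~\ref{app} proves it from the planar separator lemma.

\begin{lemma}[after Thorup~\cite{Thorup}]\label{lem:dirstatic}
Let $G$ be a directed planar graph and let $\alpha>0$. In $O(\epsm n\log^3n)$ time one can find a family of directed paths of length at most $\alpha$, and associate each vertex $v$ with $O(\log n)$ of them, as follows. For each of its paths $Q$, the vertex $v$ has a list $\Out(v,Q)$ of $O(\epsm)$ connections to $Q$, and a list $\In(v,Q)$ of $O(\epsm)$ connections from $Q$. Whenever $\delta(u,v)\le\alpha$, there are $Q$, $(x,y)\in\Out(u,Q)$ and $(x',y')\in\In(v,Q)$ with
\[
x\le x'\qquad\text{and}\qquad y+(x'-x)+y'\le\delta(u,v)+\eps\alpha .
\]
\end{lemma}

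\begin{lemma}[Thorup~\cite{Thorup}, Klein~\cite{Klein02,Klein05}]\label{lem:undirstatic}
Let $G$ be an undirected planar graph. In $O(n\log n\,(\epsm+\log n))$ time\footnote{This is the running time of Klein's method~\cite{Klein05}, as quoted in~\cite[Section~5]{LM}. It affects only the construction time, and enters ours exactly as it enters theirs. See~\cite{KKS} for an exposition of the lemma, and for the bound $O(\epsm n\log^2n)$ given by Thorup's method.} one can find a family of paths, associate each vertex $v$ with $O(\log n)$ of them (including those containing $v$), and give $v$ a list $C(v,Q)$ of $O(\epsm)$ connections to each of its paths $Q$, so that:
\begin{enumerate}
\item[(a)] Whenever $\delta(u,v)<\infty$, there are $Q$, $(x,y)\in C(u,Q)$ and $(x',y')\in C(v,Q)$ with $y+|x-x'|+y'\le(1+\eps)\delta(u,v)$.
\item[(b)] Any two connections $(x,y),(x',y')$ in the same list satisfy $|x-x'|\le y+y'$.
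\end{enumerate}
\end{lemma}

Property (b) holds because $Q$ is a shortest path in the subgraph in which its connections are measured.

\section{Oracle for Directed Graphs}\label{sec:dir}

Fix a scale $\alpha$, let $\eta=\eps\alpha$, and apply Lemma~\ref{lem:dirstatic}. The \emph{class} of a connection $(x',y')\in\In(v,Q)$ is $\lceil(x'+y')/\eta\rceil$. For each label $\lambda$, path $Q$ and integer $0\le k\le3/\eps$, we keep an ordered set $S(\lambda,Q,k)$. It holds the class-$k$ connections from $Q$ to the vertices labeled $\lambda$. The key of $(x',y')$ is the rank of $x'$ among the vertices of $Q$.

\subsection{Query$(u,\lambda)$}

For each path $Q$ associated with $u$, let $b_k$ be the largest position in $S(\lambda,Q,k)$, or $-\infty$ if this set is empty. For each $(x,y)\in\Out(u,Q)$, find the least $k$ with $b_k\ge x$. If there is one, form the estimate $y-x+k\eta$. Return the smallest estimate.

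\begin{lemma}\label{lem:dirquery}
The query takes $O(\epsm\log n)$ time. Its answer is at least $\delta(u,\lambda)$. If $\delta(u,\lambda)\le\alpha$, the answer is at most $\delta(u,\lambda)+2\eps\alpha$.
\end{lemma}

\begin{proof}
The least $k$ with $b_k\ge x$ is nondecreasing in $x$. Hence one simultaneous scan of $\Out(u,Q)$ and $b_0,b_1,\dots$ handles a path in $O(\epsm)$ time.

If $b_k\ge x$, then some vertex $v$ labeled $\lambda$ has a connection $(x',y')$ from $Q$ with $x'\ge x$ and $x'+y'\le k\eta$. So $y-x+k\eta\ge y+(x'-x)+y'\ge\delta(u,v)$.

Suppose $\delta(u,\lambda)\le\alpha$. Let $v$ be the nearest vertex labeled $\lambda$, and take $Q$, $(x,y)$ and $(x',y')$ from Lemma~\ref{lem:dirstatic}. Since $x'\le\alpha$ and $y'\le2\alpha$, the class $k$ of $(x',y')$ is at most $3/\eps$. Thus $b_k\ge x'\ge x$, and the answer is at most
\[
y-x+k\eta\le y+(x'-x)+y'+\eta\le\delta(u,v)+2\eta. \qedhere
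\]
\end{proof}

\subsection{Update}

To relabel $v$, move each of its stored connections from the set of the old label to the corresponding set of the new label. There are $O(\epsm\log n)$ such connections, and each lies in just one set. So, at one scale, an update takes $O(\epsm\log n\log\log n)$ time and the space is $O(\epsm n\log n)$. We initialize the sets by inserting the vertices one at a time. It remains to choose the scale.

\begin{theorem}\label{thm:dir}
Every directed planar graph has a dynamic vertex-labeled distance oracle of stretch $1+\eps$ with worst-case query time $O(\log n\,(\epsm+\log\log nN))$ and expected amortized update time $O(\epsm\log n\log\log n\log nN)$. It uses $O(\epsm n\log n\log nN)$ space and is built in $O(\epsm n\log^3n\log nN)$ expected time.
\end{theorem}

\begin{proof}
Let $A$ be the least power of two that is at least $2nN$; it bounds all finite distances. For each $\alpha=1,2,4,\dots,2A$, maintain a \emph{fine} copy of the structure with parameter $\eps$, and a \emph{coarse} copy with parameter $1/2$. This gives the update, space and construction bounds.

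Given a query, write $\delta=\delta(u,\lambda)$, and call $\alpha$ \emph{good} if its coarse copy answers at most $2\alpha$. By Lemma~\ref{lem:dirquery}, every $\alpha\ge\delta$ is good, and every good $\alpha$ satisfies $\delta\le2\alpha$. If $A$ is not good, return $\infty$. Otherwise, a binary search with $O(\log\log nN)$ coarse queries finds a good $\alpha\le A$ such that $\alpha=1$ or $\alpha/2$ is not good. Then $\alpha/2<\delta\le2\alpha$. The fine copy at scale $2\alpha$ therefore answers with error at most $4\eps\alpha<8\eps\delta$.
\end{proof}

\section{Oracle for Undirected Graphs}\label{sec:undir}

For undirected graphs we can avoid storing every vertex at every scale. Apply Lemma~\ref{lem:undirstatic}. The paths are handled independently, so we fix one path $Q$, consider only vertices associated with it, and write $C_v=C(v,Q)$.

Let $(p_v,d_v)$ be a connection in $C_v$ with the smallest second coordinate. By (b),
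\begin{equation}\label{eq:near}
|x-p_v|\le y+d_v\le 2y\qquad\text{for all }(x,y)\in C_v .
\end{equation}
Call $y-|x-p_v|$ the \emph{excess} of $(x,y)$. We discard connections of excess greater than $d_v$, since $(p_v,d_v)$ can replace them in (a). All excesses now lie in $[-d_v,d_v]$. Let $s_v$ be the first of $1,2,4,\dots$ that exceeds $d_v$.

\paragraph{Fine resolutions.}
Let $s$ be a power of two, possibly fractional, with $\eps s_v/2\le s\le s_v$. Group the connections of $v$ by their side of $p_v$ and by $\lfloor\text{excess}/s\rfloor$. From each group keep the one whose position is nearest to $p_v$, and call the result $C_v^s$. Excesses in a group differ by less than $s$. So for each $(x',y')\in C_v$ there is $(x'',y'')\in C_v^s$ with
\begin{equation}\label{eq:thin}
x''\text{ between }p_v\text{ and }x',\qquad |x'-x''|+y''\le y'+s .
\end{equation}
Since $|C_v^s|\le4s_v/s$, these sets have total size $O(\epsm)$ over all $s$. They are computed in $O(\epsm)$ time by obtaining $C_v^{2s}$ from $C_v^s$.

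\paragraph{Coarse resolutions.}
The \emph{marker} $c_v$ of $v$ is a positive odd multiple of $s_v$ with $|c_v-p_v|\le s_v$. Let $\nu(c)$ be the largest power of two dividing $c$. Then $\nu(c_v)=s_v$, so the marker tells us roughly both where $v$ lies along $Q$ and how far it is from $Q$.

\paragraph{The data structure.}
For each label $\lambda$ we keep the following ordered sets.
\begin{itemize}
\item $B(\lambda,s,i)$ holds the connections $(x,y)\in C_v^s$ with $\lfloor x/s\rfloor=i$ and $y\le2s/\eps$, over all $v$ labeled $\lambda$. The key is $\lceil y/s\rceil$.
\item $M(\lambda)$ holds the distinct markers of the vertices labeled $\lambda$, each with a counter. The key is the rank in a precomputed sorted list of all markers and all positions on $Q$.
\end{itemize}

\subsection{Query$(u,\lambda)$}

Our goal on $Q$ is to approximate
\[
D=\min\{\,y+|x-x'|+y' : (x,y)\in C_u,\ (x',y')\in C_v,\ v\text{ labeled }\lambda\,\}.
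\]
Note that $D\ge\delta(u,\lambda)\ge1$. If $M(\lambda)$ is empty, then $D=\infty$ and we skip $Q$.

Call $(z,t)$ an \emph{offer} if some vertex labeled $\lambda$ has a connection $(x',y')$ with $|z-x'|+y'\le t$. Every connection of such a vertex is an offer. So is $(c,2\nu(c))$ for every $c\in M(\lambda)$, because $|c_v-p_v|+d_v\le2s_v$. The \emph{cost} of an offer is $\min_{(x,y)\in C_u}(y+|x-z|+t)$, which is at least $D$ by the triangle inequality. The query has three steps.

\begin{enumerate}
\item Inspect the two largest markers of $M(\lambda)$ below $p_u$ and the two smallest not below $p_u$, as far as they exist. Let $R$ be the minimum of $d_u+|p_u-c|+2\nu(c)$ over these markers $c$. Let $s$ be the power of two with $\eps R\le s<2\eps R$, and let $W=[p_u-4R,\,p_u+4R]$.
\item For each interval $[is,(i+1)s)$ that meets $W$, collect the minimum of $B(\lambda,s,i)$, if there is one.
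\item For each $(x,y)\in C_u$ with $x\in W$, find on each side of $x$ (including $x$ itself) the nearest marker $c\in M(\lambda)\cap W$ that is not a multiple of $s$. If it exists, collect $(c,2\nu(c))$.
\end{enumerate}
The estimate for $Q$ is the least cost of a collected offer.

\begin{lemma}\label{lem:undircorrect}
The estimate lies between $D$ and $(1+78\eps)D$.
\end{lemma}

\begin{proof}
Both $R$ and the estimate are at least $D$, since every offer costs at least $D$. Let $v$, $(x,y)$ and $(x',y')$ attain $D$. Then $d_u,d_v\le D$ and $s_v\le\max\{1,2d_v\}\le2D$. By \eqref{eq:near}, the points $x$, $x'$ and $p_v$ are within $2y+|x-x'|+2y'\le2D$ of $p_u$, and so $c_v$ is within $4D$ of $p_u$. All four points thus lie in $W$.

We claim that some marker $c$ inspected in Step~1 has $|p_u-c|\le4D$ and $\nu(c)\le4D$. If $c_v$ is inspected, it qualifies. Otherwise two inspected markers $c\ne c'$ lie between $p_u$ and $c_v$, say with $\nu(c)\le\nu(c')$. Both are multiples of $\nu(c)$, so $\nu(c)\le|c-c'|\le4D$. The claim gives $R\le13D$, hence $\eps D\le s\le26\eps D$. It remains to find a collected offer of cost at most $D+3s$.

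Suppose $s\le s_v$. Since $s\ge\eps D\ge\eps s_v/2$, the set $C_v^s$ exists. Take $(x'',y'')$ from \eqref{eq:thin}. Then $x''\in W$ and $y''\le D+s\le2s/\eps$, so this connection is in a set examined in Step~2. The minimum $(z,t)$ of that set has $|z-x''|\le s$ and $t\le y''+s$. Its cost is at most $y+|x-x''|+y''+2s$, which is at most $D+3s$ by \eqref{eq:thin}.

Suppose $s>s_v$. Then $c_v$ is not a multiple of $s$, so Step~3 finds a marker $c$ between $x$ and $c_v$ with $2\nu(c)\le s$. By \eqref{eq:near}, $|x'-c_v|\le y'+d_v+s_v\le y'+s$. The offer $(c,2\nu(c))$ therefore costs at most $y+|x-c_v|+s\le D+2s$.
\end{proof}

\begin{lemma}\label{lem:undirtime}
The estimate is computed in $O(\epsm\log\log n)$ time.
\end{lemma}

\begin{proof}
Step~1 makes four searches. The window $W$ contains $O(\epsm)$ multiples of $s$, so Step~2 reads $O(\epsm)$ minima. For the rightward searches of Step~3, process $C_u$ from left to right. Start each search at $x$ or where the previous search stopped, whichever is further right, and take successors until a marker is outside $W$ or is not a multiple of $s$. Each multiple of $s$ in $W$ is skipped at most once, so there are $O(\epsm)$ successor operations in all. The leftward searches are symmetric.

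The collected offers form three lists sorted by position, which we merge with $C_u$. A left-to-right sweep maintaining the minimum of $y-x$ over $C_u$, and a right-to-left sweep maintaining the minimum of $y+x$, give all the costs.
\end{proof}

\subsection{Update}

To relabel $v$, move its marker and its $O(\epsm)$ stored connections from the sets of the old label to those of the new label, on each of its paths. A marker leaves $M(\lambda)$ when its counter reaches zero.

\begin{theorem}\label{thm:undir}
Every undirected planar graph has a dynamic vertex-labeled distance oracle of stretch $1+\eps$ whose worst-case query time and expected amortized update time are both $O(\epsm\log n\log\log n)$. It uses $O(\epsm n\log n)$ space and is built in $O(n\log^2n+\epsm n\log n\log\log n)$ expected time.
\end{theorem}

\begin{proof}
A query returns the least estimate over the $O(\log n)$ paths of $u$. Every path has $D\ge\delta(u,\lambda)$. If $\delta(u,\lambda)$ is finite, then by (a) some path has $D\le(1+\eps)\delta(u,\lambda)$. Lemmas~\ref{lem:undircorrect} and~\ref{lem:undirtime} give the stretch and the query time. Each vertex owns $O(\epsm\log n)$ items, which gives the update time and the space. To build the oracle, apply Lemma~\ref{lem:undirstatic}, sort the $O(n\log n)$ markers and positions, radix sort the connections by rank, and insert all items.
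\end{proof}

\section{Conclusion}

Once connections are rounded in the right coordinate, label changes in planar graphs reduce to insertions and deletions in ordered sets. Theorem~\ref{thm:dir} implies Theorem~2 of~\cite{LM}, and Theorem~\ref{thm:undir} implies their Theorems~1 and~3. Both oracles still visit $O(\log n)$ paths per operation, so they do not settle the question of Laish and Mozes whether sublogarithmic time is possible. We also do not know whether a directed update must touch all $O(\log nN)$ scales.

\begin{thebibliography}{99}
\small
\bibitem{Chan} T.~M. Chan. Closest-point problems simplified on the RAM. In \emph{SODA}, 2002.
\bibitem{Filtser} A.~Filtser. Labeled nearest neighbor search and metric spanners via locality sensitive orderings. arXiv:2211.11846, 2022.
\bibitem{KKS} K.~Kawarabayashi, P.~N. Klein, and C.~Sommer. Linear-space approximate distance oracles for planar, bounded-genus, and minor-free graphs. In \emph{ICALP}, 2011. arXiv:1104.5214.
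\bibitem{Klein02} P.~N. Klein. Preprocessing an undirected planar network to enable fast approximate distance queries. In \emph{SODA}, 2002.
\bibitem{Klein05} P.~N. Klein. Multiple-source shortest paths in planar graphs. In \emph{SODA}, 2005.
\bibitem{LST} J.~van der Laan, F.~Staals, and L.~Theunissen. Approximate dynamic nearest neighbor searching in a polygonal domain. arXiv:2603.11775, 2026.
\bibitem{LM} I.~Laish and S.~Mozes. Efficient dynamic approximate distance oracles for vertex-labeled planar graphs. arXiv:1707.02414, 2017.
\bibitem{LMN} M.~Li, C.~Ma, and L.~Ning. $(1+\eps)$-distance oracles for vertex-labeled planar graphs. In \emph{TAMC}, 2013. arXiv:1112.6256.
\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.
\bibitem{MS} S.~Mozes and E.~E. Skop. Efficient vertex-label distance oracles for planar graphs. In \emph{WAOA}, 2015. arXiv:1504.04690.
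\bibitem{PR} R.~Pagh and F.~F. Rodler. Cuckoo hashing. \emph{J. Algorithms}, 51(2):122--144, 2004.
\bibitem{Sommer} C.~Sommer. More compact oracles for approximate distances in planar graphs. arXiv:1109.2641, 2011.
\bibitem{Thorup} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM}, 51(6):993--1024, 2004.
\bibitem{Wilkinson} B.~T. Wilkinson. Amortized bounds for dynamic orthogonal range reporting. In \emph{ESA}, 2014.
\bibitem{Willard} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inform. Process. Lett.}, 17(2):81--84, 1983.
\end{thebibliography}

\appendix
\section{Static connections in directed graphs}\label{app}

For completeness we prove Lemma~\ref{lem:dirstatic}. Both the layering and the divide and conquer are adapted from Thorup~\cite{Thorup}. We use the separator lemma of Lipton and Tarjan~\cite{LT}: given a planar graph with a rooted spanning tree, one can find in linear time two tree paths from the root whose removal leaves no component with more than two thirds of the vertices.

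\paragraph{Choosing the paths.}
Delete all arcs longer than $\alpha$, and treat each weakly connected component $K$ as follows. Let $L_0$ consist of one vertex. For $i\ge1$, let the layer $L_i$ consist of the vertices outside $L_{<i}=L_0\cup\dots\cup L_{i-1}$ whose distance in $K$ from $L_{<i}$ (for odd $i$) or to $L_{<i}$ (for even $i$) is at most $\alpha$.

If a directed path of length at most $\alpha$ in $K$ meets $L_i$, then it lies in $L_{<i+3}$. Hence every vertex of $K$ gets a layer, and the layer indices along such a path differ by at most two. In particular, $L_i$ is found by running Dijkstra's algorithm from $L_{i-2}\cup L_{i-1}$ into the unassigned vertices, up to distance $\alpha$. This takes $O(|K|\log n)$ time for all layers. The resulting shortest path forests together form a spanning tree rooted at $L_0$, and the part of a root path within one layer is a directed path of length at most $\alpha$.

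Take the two root paths given by the separator lemma. For each of them and each layer $L_i$ that it meets, let $Q$ be its part in $L_i$. Associate with $Q$ the vertices of the induced subgraph $H=K[L_{i-2}\cup\dots\cup L_{i+2}]$. This associates each vertex of $K$ with at most ten paths. Delete the two root paths and recurse on the remaining components.

The recursion has depth $O(\log n)$ and takes $O(n\log^2n)$ time. Each vertex lies in $O(\log n)$ of the graphs $H$. If $P$ is a directed path of length at most $\alpha$, then the first deletion of a vertex of $P$ yields a pair $(H,Q)$ such that $P$ lies in $H$ and meets $Q$.

\paragraph{Choosing the connections.}
Fix $(H,Q)$, let $x_1<\dots<x_m$ be the vertices of $Q$, and put $\theta=\eps\alpha/4$. We construct the lists $\Out(v,Q)$ in $O(\epsm|H|\log^2n)$ time, so that the following holds.
\begin{quote}
$(*)$ For every path $P$ in $H$ from $v$ to $x_t$, of length $\ell\le\alpha$, some $(x,y)\in\Out(v,Q)$ has $x\le x_t$ and $y-x\le\ell-x_t+2\theta$.
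\end{quote}
The lists $\In(v,Q)$ are built in the same way with all arcs reversed. The lemma then follows by splitting a shortest $u$-to-$v$ path at a vertex of $Q$ and adding the two bounds.

For $U\subseteq V(H)$, let $\delta_U$ denote distance in $H[U]$, and let
\[
g_j^U(v)=\min\{\delta_U(v,x_i)-x_i : i\le j,\ x_i\in U\}.
\]
One run of Dijkstra's algorithm computes $g^U_j$ on all of $U$. Set $F_0\equiv3\alpha$ and $F_{m+1}\equiv-\alpha$, and make the call $(0,m+1,V(H))$. A call $(a,b,U)$ does nothing if $b-a\le1$. Otherwise it sets
\[
U'=\{v\in U: F_a(v)-F_b(v)>\theta\},\qquad j=\lfloor(a+b)/2\rfloor,\qquad F_j=\min\{F_a,\,g_j^{U'}\}\text{ on }U',
\]
and calls $(a,j,U')$ and $(j,b,U')$. Whenever $F_j(v)<F_a(v)$, it records for $v$ the connection $(x_i,\delta_{U'}(v,x_i))$ attaining $g_j^{U'}(v)$. Thus every computed value $F_j(v)<3\alpha$ equals $y-x$ for a recorded connection $(x,y)$ of $v$ with $x\le x_j$.

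Every call satisfies, for all $v,w\in U$,
\begin{equation}\label{eq:inv}
F_a(v)\le\delta_U(v,w)+F_a(w),\qquad F_b(v)\le\min\{F_a(v),\,g_b^U(v)\}.
\end{equation}
Indeed, both inequalities hold initially and survive shrinking $U$. The first holds for $F_j$ because it holds for both $F_a$ and $g_j^{U'}$. The second holds in the left subcall by definition, and in the right subcall because $F_b\le F_a$ and $F_b\le g_b^{U'}\le g_j^{U'}$.

In particular, $F_b\le F_j\le F_a$ on $U'$. So, for a fixed $v$, the calls at one depth that contain $v$ have disjoint intervals $(F_b(v),F_a(v)]\subseteq(-\alpha,3\alpha]$. Hence $v$ belongs to $U'$ in at most $4\alpha/\theta=16/\eps$ of them. There are $O(\log n)$ depths and $H$ has $O(|H|)$ arcs, so the total time is $O(\epsm|H|\log^2n)$.

Now let $P$ be as in $(*)$, and follow the calls with $a<t<b$. If $P$ stays inside $U'$ up to and including the call with $j=t$, then $F_t(v)\le\ell-x_t$. Otherwise, consider the first of these calls that drops a vertex $w$ of $P$. There $P$ lies in $H[U]$, so \eqref{eq:inv} gives
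\[
F_a(v)\le\delta_U(v,w)+F_a(w)\le\delta_U(v,w)+F_b(w)+\theta\le\ell-x_t+\theta .
\]
In both cases the value is below $3\alpha$. So some recorded connection $(x,y)$ of $v$ has $x\le x_t$ and $y-x\le\ell-x_t+\theta$.

Finally, group the recorded connections of $v$ by $\lceil(y-x)/\theta\rceil$, and let $\Out(v,Q)$ contain the one with the smallest $x$ from each group. There are $O(\epsm)$ groups, since $y-x\in[-\alpha,3\alpha]$. This step adds at most $\theta$ to the error, which proves $(*)$. \qed

\end{document}
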